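\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\ttt}{\mathrm{t}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nph}{\varphi}

\begin{document}

\title{Approximation of universal operator multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Juschenko, Todorov and Turowska described the universal multipliers of $n$ C*-algebras as semi-weak limits, in tensor products of irreducible representations, of nets of finite tensors bounded in a Haagerup type norm. We show that the net can always be chosen to converge in the strong* topology, with optimal bounds in that norm and in the C*-norm. For $n\leq 3$ we obtain strong* convergence in all tensor products of representations, and convergence in norm if all but one of the algebras are exact. For $n=2$, local reflexivity of one algebra suffices; for $n\geq 4$ we need an additional approximation hypothesis. In the opposite direction, we construct two separable C*-algebras and a universal multiplier for which no such net converges weakly in all irreducible representations of the minimal tensor product. Thus the strong form of a problem of Kissin and Shulman has a negative answer.
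\end{abstract}

\section{Introduction}

Grothendieck's theorem on Schur multipliers \cite{Gro} can be read as an approximation theorem. It says that a function of two discrete variables is a Schur multiplier exactly when it is a pointwise limit of finite sums $\sum_k a_k(i)b_k(j)$ whose Haagerup norms stay bounded. For a continuous multiplier on a product of compact spaces, partitions of unity make the approximation uniform. Uniform limits of this kind form the tilde algebra of Varopoulos \cite{var}.

Kissin and Shulman \cite{ks} replaced continuous functions by elements of the minimal tensor product $\cl A\otimes\cl B$ of two C*-algebras. Each pair of representations lets such an element act on Hilbert--Schmidt operators, and the element is a universal multiplier if all these actions are bounded in the operator norm. The relevant norm on the algebraic tensor product $\cl A\odot\cl B$ is
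$$\|w\|_{\ph}=\inf\Big\{\Big\|\sum a_ia_i^*\Big\|^{1/2}\Big\|\sum b_ib_i^*\Big\|^{1/2} : w=\sum a_i\otimes b_i\Big\}.$$
For commutative algebras, they identified the universal multipliers with the pointwise limits of $\ph$-bounded nets. They asked for a non-commutative version, in which irreducible representations take the place of points.

Juschenko, Todorov and Turowska \cite[Theorem 6.6]{jtt} gave such a version in any number of variables. They proved that $\nph\in\cl A_1\otimes\dots\otimes\cl A_n$ is a universal multiplier if and only if some $\ph$-bounded net of finite tensors converges to $\nph$ \emph{semi-weakly} in every tensor product of irreducible representations. This means that the convergence is tested only on vectors in the algebraic tensor product of the Hilbert spaces. Their theorem led to the symbol calculus of \cite{jltt}, and has analogues for local and positive multipliers \cite{stt}.

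This mode of convergence is much weaker than the one available in the commutative case, for two reasons. First, $\|\cdot\|_{\ph}$ does not dominate the C*-norm, so the net may be unbounded as a net of operators. Weak operator convergence is obtained in \cite{jtt} only when the net is assumed to be bounded. Second, an irreducible representation of a tensor product need not be a tensor product of representations. Let us say that a net in a C*-algebra converges \emph{point-weakly} (cf.\ \cite{ks}) if it converges in the weak operator topology in every irreducible representation of that algebra. The strong form of the Kissin--Shulman problem asks whether every universal multiplier is a point-weak limit in $\cl A\otimes\cl B$ of a $\ph$-bounded net. We show that the first restriction can always be removed, while the second in general cannot.

In Section \ref{s_irr} we prove, for every $n$ and arbitrary C*-algebras, that the net in \cite[Theorem 6.6]{jtt} can be chosen to converge in the strong* topology and to satisfy
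$$\|\nph_\nu\|_{\ph}\leq\|\nph\|_{\univ},\qquad \|\nph_\nu\|\leq\|\nph\|$$
(Theorem \ref{th_irr}). Neither bound can be lowered.

Section \ref{s_norm} contains the main positive results. If $n\leq3$ and all but one of the algebras are exact, then
$$\{\nph : \|\nph\|_{\univ}\leq1\}=\overline{\{w\in\cl A_1\odot\dots\odot\cl A_n : \|w\|_{\ph}\leq1\}},$$
the closure being taken in the C*-norm. Without exactness, we still obtain strong* approximation in all tensor products of representations (Theorem \ref{th_norm}). For $n\geq4$ we prove the same statements under an additional hypothesis. For $n=2$ the displayed equality holds as soon as one algebra is locally reflexive (Theorem \ref{th_lr}), a condition which by a recent preprint of Zhao and Dong \cite{zd} is strictly weaker than exactness. The algebras in question need not have the completely contractive approximation property, which is the natural substitute for partitions of unity. We use the modular group instead, to turn bounded rows into bounded columns.

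In Section \ref{s_ex} we construct separable unital C*-algebras $\cl A$ and $\cl B$, and universal multipliers $\nph_f\in\cl A\otimes\cl B$ indexed by $f\in C(\bb T)$. The multiplier $\nph_f$ is a point-weak limit of a $\ph$-bounded net if and only if the Fourier series of $f$ converges absolutely (Theorem \ref{th_ex}). This settles the strong form of the problem. It follows that a von Neumann algebra admits norm approximation against every second factor only if it is subhomogeneous. We also show that norm approximation fails for three copies of $\cl B(\ell^2)$. The examples use Kazhdan projections in the manner of Wassermann \cite{was} and Ozawa \cite{oz}; the additional ingredient in Theorem \ref{th_ex} is a twist of one of the two algebras by characters.

\section{Preliminaries}\label{s_prel}

We write $\odot$, $\otimes$ and $\bar\otimes$ for the algebraic, minimal and von Neumann tensor products. An unlabelled norm on a tensor product of C*-algebras is the minimal one. Representations are non-degenerate, and $n\geq2$.

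Let $a$ be a matrix, possibly infinite, over a C*-algebra. We write $a[F,G]$ for its submatrix with rows in $F$ and columns in $G$, and $\|a\|\in[0,\infty]$ for the supremum of the norms of its finite submatrices. The transposed matrix is $a^{\ttt}$. Linear maps are applied to matrices entrywise. A complete contraction increases neither $\|a\|$ nor $\|a^{\ttt}\|$, and the same is true of multiplication by a contractive scalar matrix. If either norm is finite and $f$ is a bounded functional, then $f(a)$ is a bounded scalar matrix.

Fix C*-algebras $\cl A_1,\dots,\cl A_n$. Let $a^j$ be a finite $I_{j-1}\times I_j$ matrix over $\cl A_j$, where $I_0$ and $I_n$ are singletons, and set
$$a^1\odot\dots\odot a^n=\sum_{i_1,\dots,i_{n-1}}a^1_{i_1}\otimes a^2_{i_1i_2}\otimes\dots\otimes a^n_{i_{n-1}}.$$
Viewing all entries in the tensor product of the unitisations, this is the matrix product $a^1\cdots a^n$. It is also the product $(a^n)^{\ttt}\cdots(a^1)^{\ttt}$, since different factors commute. Hence
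\begin{equation}\label{eq_min}
\|a^1\odot\dots\odot a^n\|\leq\min\Big\{\prod_j\|a^j\|,\ \prod_j\|(a^j)^{\ttt}\|\Big\}.
\end{equation}
Put $\|a\|_{(j)}=\|a^{\ttt}\|$ if $n-j$ is even, and $\|a\|_{(j)}=\|a\|$ if $n-j$ is odd. The norm used in \cite{jtt} is
$$\|w\|_{\ph}=\inf\Big\{\prod_j\|a^j\|_{(j)} : w=a^1\odot\dots\odot a^n\Big\}.$$
It is the Haagerup norm after every second algebra has been replaced by its opposite. We let
$$\cl K=\{w\in\cl A_1\odot\dots\odot\cl A_n : \|w\|_{\ph}\leq1\}.$$

Given representations $\pi_j$ of $\cl A_j$, the tensor $a_1\otimes\dots\otimes a_n$ acts on tuples of Hilbert--Schmidt operators by
$$(T_{n-1},\dots,T_1)\mapsto\pi_n(a_n)\,T_{n-1}\,\pi_{n-1}(a_{n-1})^{\dd}\,T_{n-2}\,\pi_{n-2}(a_{n-2})\cdots,$$
where $x^{\dd}$ is the dual operator of $x$. The action extends by linearity and continuity to $\cl A_1\otimes\dots\otimes\cl A_n$. An element $\nph$ is a \emph{universal multiplier} if, for all $\pi_1,\dots,\pi_n$, its action is bounded from the Haagerup norm to the operator norm. The supremum of these bounds is finite and is denoted by $\|\nph\|_{\univ}$. We write ${\bf M}(\cl A_1,\dots,\cl A_n)$ for the space of universal multipliers; see \cite{jtt} for details.

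A \emph{contractive factorisation} of $\nph\in\cl A_1\otimes\dots\otimes\cl A_n$ is a tuple of possibly infinite $I_{j-1}\times I_j$ matrices $a^j$ over $\cl A_j$, with $I_0$ and $I_n$ singletons, such that $\|a^j\|_{(j)}\leq1$ and
\begin{equation}\label{eq_fact}
(f_1\otimes\dots\otimes f_n)(\nph)=f_1(a^1)f_2(a^2)\cdots f_n(a^n),\qquad f_j\in\cl A_j^*.
\end{equation}
For a tuple $F=(F_j)$ of finite non-empty sets $F_j\subseteq I_j$, the truncation
$$w_F=a^1[F_0,F_1]\odot\dots\odot a^n[F_{n-1},F_n]$$
belongs to $\cl K$. Truncations of bounded scalar matrices converge strongly, so
\begin{equation}\label{eq_trunc}
\lim_F(f_1\otimes\dots\otimes f_n)(w_F)=(f_1\otimes\dots\otimes f_n)(\nph).
\end{equation}
If the $T_j$ are complete contractions on the $\cl A_j$, then $(T_j(a^j))_j$ is a contractive factorisation of $(T_1\otimes\dots\otimes T_n)(\nph)$.

We use universal multipliers only through the following known facts.

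\begin{theorem}[\cite{jltt,jtt}]\label{th_known}
Let $\nph\in\cl A_1\otimes\dots\otimes\cl A_n$.

(i) If $\nph$ is a universal multiplier and $\|\nph\|_{\univ}<1$, then $\nph$ has a contractive factorisation.

(ii) Suppose that $\cl A_j\subseteq\cl B(H_j)$ for each $j$, and that a net in $\cl K$ converges semi-weakly to $\nph$ on $H_1\otimes\dots\otimes H_n$. Then $\nph$ is a universal multiplier and $\|\nph\|_{\univ}\leq1$.
\end{theorem}

Part (i) is \cite[Theorem 5.1]{jltt}, according to which the action of $\nph$ is implemented by a symbol of norm $\|\nph\|_{\univ}$ in the extended Haagerup tensor product. Identity (\ref{eq_fact}) is that statement for rank one operators in the universal representations. Part (ii) is \cite[Proposition 6.2]{jtt}, with the bound given in its proof.

Our reference for approximation properties is \cite{bo}. A C*-algebra has the \emph{completely contractive approximation property} (CCAP) if its identity map is a point-norm limit of finite rank complete contractions. We need three standard theorems, all found in \cite[Chapter 9]{bo}.
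\begin{itemize}
\item If $\cl M$ is an injective von Neumann algebra, then $\id_{\cl M}$ is a point-weak* limit of compositions $\cl M\to M_k\to\cl M$ of completely positive contractions (Connes, Choi--Effros).
\item If $\cl A$ is exact, then for every $\cl B$ the canonical separately normal map $\cl A^{**}\odot\cl B^{**}\to(\cl A\otimes\cl B)^{**}$ is continuous in the minimal norm (Kirchberg). This is property C of Archbold and Batty.
\item If $\cl A$ is locally reflexive, then the restriction of this map to $\cl A^{**}\odot\cl B$ is continuous in the minimal norm (Effros--Haagerup).
\end{itemize}

\section{Approximation in irreducible representations}\label{s_irr}

In this section the C*-algebras are arbitrary. Rather than truncating a factorisation, we apply finite rank maps to each variable, and so control both norms at once. The first lemma is a standard consequence of injectivity.

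\begin{lemma}\label{l_inj}
Let $\pi$ be a representation of $\cl A$ such that $\cl M=\pi(\cl A)''$ is injective. There is a net of finite rank completely positive contractions $T_\nu:\cl A\to\cl A$ such that $\pi(T_\nu(a))\to\pi(a)$ weakly for all $a\in\cl A$.
\end{lemma}

\begin{proof}
It suffices to show that every completely positive contraction $\beta:M_k\to\cl M$ is a point-weak* limit of maps $\pi\circ\beta'$, where $\beta':M_k\to\cl A$ is a completely positive contraction. Taking the square root of the Choi matrix, write $\beta(e_{pq})=\sum_m b_{mp}^*b_{mq}$. Then $\sum_{m,p}b_{mp}^*b_{mp}=\beta(1)\leq1$. By Kaplansky's density theorem, the contractive column $(b_{mp})$ of length $k^2$ is a strong limit of images under $\pi$ of contractive columns $(c_{mp})$ over $\cl A$. Set $\beta'(e_{pq})=\sum_m c_{mp}^*c_{mq}$.
\end{proof}

\begin{theorem}\label{th_irr}
Let $\nph\in\cl A_1\otimes\dots\otimes\cl A_n$ and $C>0$. The following are equivalent:

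(i) $\nph$ is a universal multiplier and $\|\nph\|_{\univ}\leq C$;

(ii) there is a net $(\nph_\nu)$ in $\cl A_1\odot\dots\odot\cl A_n$, with $\|\nph_\nu\|_{\ph}\leq C$ and $\|\nph_\nu\|\leq\|\nph\|$, such that
$$(\pi_1\otimes\dots\otimes\pi_n)(\nph_\nu)\to(\pi_1\otimes\dots\otimes\pi_n)(\nph)$$
in the strong* topology for all irreducible representations $\pi_j$ of $\cl A_j$.

If (i) holds, such a net also exists for any prescribed representations $\pi_j$ with $\pi_j(\cl A_j)''$ injective.
\end{theorem}

\begin{proof}
We may take $C=1$. We prove the last assertion first. Put $\pi=\pi_1\otimes\dots\otimes\pi_n$ and $\cl K'=\{w\in\cl K:\|w\|\leq\|\nph\|\}$. Let $0<t<1$, and choose a contractive factorisation $(a^j)$ of $t\nph$. For maps $T_j$ from the nets of Lemma \ref{l_inj}, set
$$w=(T_1\otimes\dots\otimes T_n)(t\nph).$$
Then $\|w\|\leq\|\nph\|$, and $w$ lies in the finite dimensional space $T_1(\cl A_1)\odot\dots\odot T_n(\cl A_n)$. The truncations of the factorisation $(T_j(a^j))$ lie in the same space and converge to $w$ by (\ref{eq_trunc}). Hence $w\in\cl K'$.

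Along the product net, $\pi((T_1\otimes\dots\otimes T_n)(x))\to\pi(x)$ weakly for elementary tensors $x$. All the maps are contractive, so this holds for every $x$. Thus $t\pi(\nph)$, and therefore $\pi(\nph)$, lies in the weak closure of $\pi(\cl K')$. This set is convex, so its weak and strong* closures agree.

Now let $\pi_j$ be the reduced atomic representation of $\cl A_j$. Its bicommutant is a product of type I factors, hence injective, and it contains every irreducible representation up to equivalence. This gives (i)$\Rightarrow$(ii). Conversely, a net as in (ii) converges semi-weakly in the tensor product of the reduced atomic representations. These are faithful, so Theorem \ref{th_known}~(ii) gives (i).
\end{proof}

The implication (ii)$\Rightarrow$(i) shows that $\|\nph\|_{\univ}$ is the least possible bound on $\|\nph_\nu\|_{\ph}$. The bound $\|\nph\|$ is optimal by lower semicontinuity of the operator norm.

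\section{Approximation in all representations and in norm}\label{s_norm}

The difficulty in passing to general representations is that $\|\cdot\|_{\ph}$ involves both matrices and transposed matrices, so that (\ref{eq_min}) does not apply. The next lemma removes this distinction for a single row or column. Its proof combines smoothing along the modular group with a non-commutative Egorov argument; see \cite{tak} for both tools. Modular theory is also used to compare rows and columns in the operator space Grothendieck theorem \cite{ps,hm}.

\begin{lemma}\label{l_reg}
Let $(x_i)_{i\in I}$ be a family in a von Neumann algebra $\cl M$. Suppose that the finite partial sums of $\sum x_ix_i^*$, or those of $\sum x_i^*x_i$, are bounded. Then $\id_{\cl M}$ is a point-weak* limit of completely positive contractions $\theta:\cl M\to\cl M$ for which the series
$$\sum_i\big(\theta(x_i)\theta(x_i)^*+\theta(x_i)^*\theta(x_i)\big)$$
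converges in norm.
\end{lemma}

\begin{proof}
After scaling and possibly taking adjoints, we have $\sum x_ix_i^*\leq1$. Let $f$ be a normal state with support $q$. Let $\Omega$, $\Delta$ and $(\sigma_t)$ be the cyclic vector, modular operator and modular group of the faithful state $f$ on $q\cl Mq$. For $R>0$ let $k_R\geq0$ be the Fej\'er kernel, so that
$$m_R(s):=\int_{\bb R}k_R(t)e^{ist}\,dt=\max\{0,1-|s|/R\}.$$
The formula $\kappa(x)=\int k_R(t)\sigma_t(qxq)\,dt$ defines a completely positive contraction, and $\kappa(x)\Omega=m_R(\log\Delta)\,qxq\,\Omega$. Put $y_i=\kappa(x_i)$. Then
$$f(y_iy_i^*)=\|y_i^*\Omega\|^2\leq f(x_ix_i^*),\qquad
f(y_i^*y_i)=\|\Delta^{1/2}y_i^*\Omega\|^2\leq e^Rf(x_ix_i^*).$$
So the elements $h_i=y_iy_i^*+y_i^*y_i$ satisfy $\sum f(h_i)<\infty$. Only countably many of them are non-zero, and we index these by positive integers. Choose $0<c_1\leq c_2\leq\dots$ tending to infinity with $c:=\sum c_if(h_i)<\infty$, and put $g_m=\sum_{i\leq m}c_ih_i$.

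Let $\delta>0$. The inverses $v_m=(q+\delta g_m)^{-1}$, taken in $q\cl Mq$, decrease strongly to a positive contraction $v$. We have $q-v_m\leq\delta g_m$, and $v_mg_kv_m\leq v_mg_mv_m\leq\delta^{-1}$ for $k\leq m$. Hence
$$f(q-v)\leq\delta c,\qquad vg_kv\leq\delta^{-1}\quad(k\geq1).$$
Define $\theta(x)=v\kappa(x)v$. For $k\leq m$,
$$\sum_{i=k}^m\big(\theta(x_i)\theta(x_i)^*+\theta(x_i)^*\theta(x_i)\big)\leq\sum_{i=k}^m vh_iv\leq c_k^{-1}vg_mv\leq(\delta c_k)^{-1},$$
so the series converges in norm.

As $\delta\to0$ we have $v\to q$ strongly, since $f$ is faithful on $q\cl Mq$. As $R\to\infty$ we have $\kappa(x)\to qxq$ weak*. Finally, the supports of normal states form a net increasing to $1$. Thus $\id_{\cl M}$ lies in the point-weak* closure of the maps $\theta$.
\end{proof}

The lemma applies to the entries of any matrix $a$ with finitely many rows or finitely many columns, provided that $\|a\|$ or $\|a^{\ttt}\|$ is finite. Both $\theta(a)$ and $\theta(a)^{\ttt}$ are then norm limits of their finite truncations.

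Call a functional $\omega$ on a minimal tensor product of von Neumann algebras \emph{separately normal} if $\omega(x_1\otimes\dots\otimes x_n)$ is weak* continuous in each variable.

\begin{proposition}\label{p_key}
Let $\cl M_1,\dots,\cl M_n$ be von Neumann algebras. Let $\omega$ be a bounded separately normal functional on $\cl M_1\otimes\dots\otimes\cl M_n$ with $|\omega(w)|\leq\|w\|_{\ph}$ for all finite tensors $w$. Suppose that $\psi\in\cl M_1\otimes\dots\otimes\cl M_n$ has a contractive factorisation $(a^j)$ such that, for some $1\leq l<r\leq n$,

(a) the index set $I_j$ is finite for $j<l$ and for $j\geq r$;

(b) either $\|a^j\|<\infty$ whenever $l<j<r$, or $\|(a^j)^{\ttt}\|<\infty$ whenever $l<j<r$.

\noindent Then $|\omega(\psi)|\leq1$.
\end{proposition}

\begin{proof}
Write $N(a)=\|a\|$ in the first case of (b), and $N(a)=\|a^{\ttt}\|$ in the second. Fix $\epsilon>0$.

Applying a completely positive contraction $\theta$ to the $j$th variable of $\psi$ replaces $a^j$ by $\theta(a^j)$. The hypotheses are preserved, and $N$ does not increase on any submatrix. If $\theta\to\id$ point-weak*, the value of $\omega$ at the new element tends to $\omega(\psi)$. Indeed, this holds for finite tensors by separate normality, and extends to $\psi$ because $\omega$ is bounded. So we may apply Lemma \ref{l_reg} in any one variable while changing $\omega(\psi)$ by less than $\epsilon$. We do this at most $n+1$ times, keeping the notation $a^j$ for the modified matrices.

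By (a), $a^l$ has finitely many rows and $a^r$ has finitely many columns. Two applications of the lemma make $N(a^l)$ and $N(a^r)$ finite. Now there is $K\geq1$ with $N(a^j)\leq K$ for all $j$.

Put $F_j=I_j$ for $j<l$ and $j\geq r$. For $j=l,\dots,r-1$ in turn, apply the lemma in the $j$th variable to the entries of $a^j[F_{j-1},I_j]$. Then choose a finite non-empty set $F_j\subseteq I_j$ with
$$N\big(a^j[F_{j-1},I_j\setminus F_j]\big)\leq\epsilon K^{1-n}.$$
Let $\psi'$ be the element obtained after the last step.

Take finite sets $G_j$ with $F_j\subseteq G_j\subseteq I_j$. Sort the terms of $w_G-w_F$ by the first $j$ for which $i_j\notin F_j$. This gives
\begin{multline*}
w_G-w_F=\sum_{j=l}^{r-1}a^1[F_0,F_1]\odot\dots\odot a^j[F_{j-1},G_j\setminus F_j]\\
\odot a^{j+1}[G_j\setminus F_j,G_{j+1}]\odot\dots\odot a^n[G_{n-1},G_n].
\end{multline*}
By (\ref{eq_min}), $\|w_G-w_F\|\leq n\epsilon$. By (\ref{eq_trunc}), $w_G\to\psi'$ semi-weakly, so $\|\psi'-w_F\|\leq n\epsilon$. Since $\|w_F\|_{\ph}\leq1$, we obtain
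$$|\omega(\psi)|\leq|\omega(\psi')|+(n+1)\epsilon\leq1+n\epsilon\|\omega\|+(n+1)\epsilon.$$
As $\epsilon$ was arbitrary, the result follows.
\end{proof}

We say that $(\cl A_1,\dots,\cl A_n)$ satisfies condition (P) if the indices $j$ for which $\cl A_j$ fails the CCAP, apart from the smallest and the largest of them, all have the same parity. The condition holds whenever at most three of the algebras fail the CCAP. In particular, \emph{it always holds if $n\leq3$}.

\begin{theorem}\label{th_norm}
Suppose that $n\leq3$ or, more generally, that (P) holds. Let $\nph\in{\bf M}(\cl A_1,\dots,\cl A_n)$.

(i) There is a net of finite tensors with $\|\nph_\nu\|_{\ph}\leq\|\nph\|_{\univ}$ such that $(\pi_1\otimes\dots\otimes\pi_n)(\nph_\nu)\to(\pi_1\otimes\dots\otimes\pi_n)(\nph)$ in the strong* topology for all representations $\pi_j$ of $\cl A_j$.

(ii) If all but at most one of the algebras are exact, there is a sequence of finite tensors with $\|\nph_k\|_{\ph}\leq\|\nph\|_{\univ}$ and $\|\nph_k-\nph\|\to0$. Thus the unit ball of ${\bf M}(\cl A_1,\dots,\cl A_n)$ is the norm closure of $\cl K$.
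\end{theorem}

\begin{proof}
By scaling, it suffices to show that $\nph$ lies in the appropriate closure of $\cl K$ when $\|\nph\|_{\univ}<1$. Both parts follow from the next statement.

\medskip\noindent\emph{Claim.} If $\omega$ is a bounded separately normal functional on $\cl A_1^{**}\otimes\dots\otimes\cl A_n^{**}$ and $|\omega|\leq1$ on $\cl K$, then $|\omega(\nph)|\leq1$.
\medskip

Kaplansky's density theorem, applied to one matrix at a time, shows that $|\omega(w)|\leq\|w\|_{\ph}$ on $\cl A_1^{**}\odot\dots\odot\cl A_n^{**}$.

Let $J$ be the set of indices at which the CCAP fails, enlarged to two elements if it has fewer. Put $l=\min J$ and $r=\max J$. Then $\nph$ is a norm limit of elements $\psi=(T_1\otimes\dots\otimes T_n)(\nph)$, where $T_j=\id$ for $j\in J$ and $T_j$ is a finite rank complete contraction for $j\notin J$. It is enough to prove $|\omega(\psi)|\leq1$.

By Theorem \ref{th_known}~(i), $\psi$ has a contractive factorisation in which, for $j\notin J$, the entries of $a^j$ lie in a finite dimensional space $E_j$. Expanding in a basis $(x_s)$ of $E_j$ gives
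$$a^j=\sum_s x_s\alpha_s,$$
where the $\alpha_s$ are bounded scalar matrices. So both $\|a^j\|$ and $\|(a^j)^{\ttt}\|$ are finite for $j\notin J$. The elements of $J$ strictly between $l$ and $r$ have the same parity. Hence condition (b) of Proposition \ref{p_key} holds.

To arrange (a), suppose that $j<l$ and $I_{j-1}$ is finite. Then the matrices $\alpha_s$ have finite rank, so there is an isometry $V:\bb C^k\to\ell^2(I_j)$ with $\alpha_sVV^*=\alpha_s$ for all $s$. Replace $a^j$ by $a^jV$ and $a^{j+1}$ by $V^*a^{j+1}$. The new entries are norm convergent combinations of the old ones, so they remain in the same closed subspaces. No norm increases, (\ref{eq_fact}) still holds, and the $j$th index set has become finite. Do this for $j=1,\dots,l-1$, and symmetrically for $j=n,\dots,r+1$. Proposition \ref{p_key} now proves the Claim.

(i) The Claim applies to restrictions of normal functionals on $\cl A_1^{**}\bar\otimes\dots\bar\otimes\cl A_n^{**}$. By the Hahn--Banach theorem, $\nph$ is in the weak* closure of the absolutely convex set $\cl K$ in this von Neumann algebra, and hence in its $\sigma$-strong* closure. Every $\pi_1\otimes\dots\otimes\pi_n$ extends to a normal representation of this algebra, and (i) follows.

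(ii) Using property C once for each of $n-1$ exact factors, we obtain a bounded separately normal map
$$\cl A_1^{**}\otimes\dots\otimes\cl A_n^{**}\to(\cl A_1\otimes\dots\otimes\cl A_n)^{**}$$
which extends the canonical inclusion. Thus every bounded functional on $\cl A_1\otimes\dots\otimes\cl A_n$ has a bounded separately normal extension. By the Claim and the Hahn--Banach theorem, $\nph$ is in the norm closure of $\cl K$. Conversely, that closure lies in the unit ball of ${\bf M}(\cl A_1,\dots,\cl A_n)$ by Theorem \ref{th_known}~(ii).
\end{proof}

In two variables only one of the algebras has to be replaced by its second dual, so a weaker hypothesis is enough.

\begin{theorem}\label{th_lr}
Let $\cl A$ and $\cl B$ be C*-algebras, one of which is locally reflexive. Then the unit ball of ${\bf M}(\cl A,\cl B)$ is the norm closure of $\{w\in\cl A\odot\cl B:\|w\|_{\ph}\leq1\}$.
\end{theorem}

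\begin{proof}
By symmetry, assume that $\cl A$ is locally reflexive. Let $\|\nph\|_{\univ}<1$. A contractive factorisation of $\nph$ consists of families $(a_i)\subseteq\cl A$ and $(b_i)\subseteq\cl B$ with $\sum a_ia_i^*\leq1$ and $\sum b_ib_i^*\leq1$.

Let $\omega\in(\cl A\otimes\cl B)^*$ satisfy $|\omega|\leq1$ on $\cl K$. By local reflexivity, it extends to a bounded functional on $\cl A^{**}\otimes\cl B$ which is normal in the first variable. As before, $|\omega(w)|\leq\|w\|_{\ph}$ on $\cl A^{**}\odot\cl B$. Let $\theta:\cl A^{**}\to\cl A^{**}$ be as in Lemma \ref{l_reg} for the family $(a_i)$. For finite sets $G$, (\ref{eq_min}) gives
$$\Big\|\sum_{i\in G}\theta(a_i)\otimes b_i\Big\|\leq\Big\|\sum_{i\in G}\theta(a_i)^*\theta(a_i)\Big\|^{1/2}.$$
So $\sum\theta(a_i)\otimes b_i$ converges in norm, and by (\ref{eq_trunc}) its sum is $(\theta\otimes\id)(\nph)$. Its partial sums have $\ph$-norm at most one, whence $|\omega((\theta\otimes\id)(\nph))|\leq1$. Letting $\theta\to\id$ gives $|\omega(\nph)|\leq1$. The Hahn--Banach theorem and Theorem \ref{th_known}~(ii) complete the proof.
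\end{proof}

\section{Multipliers which cannot be approximated}\label{s_ex}

We now show that the hypotheses of exactness and local reflexivity cannot be omitted, even if norm convergence is relaxed to point-weak convergence.

Let $\Gamma$ be the group of affine maps
$$\gamma:x\mapsto2^mgx+v,\qquad m\in\bb Z,\quad g\in SL_3(\bb Z),\quad v\in\bb Z[1/2]^3.$$
The formula $\deg\gamma=m$ defines a homomorphism $\Gamma\to\bb Z$. It vanishes on the subgroup $\Lambda=\bb Z^3\rtimes SL_3(\bb Z)$, which has property (T) \cite[Section 1.7]{bhv}. Every $\gamma\neq1$ has an infinite conjugacy class: conjugate by translations if its linear part is non-trivial, and by powers of the dilation $t:x\mapsto2x$ otherwise.

For each odd prime $p$, the group $\Gamma$ acts on $\bb F_p^3$. Let $\pi_p$ be the corresponding representation on the space $H_p$ of functions with sum zero, which has dimension $d_p=p^3-1$. Since $\Lambda$ acts doubly transitively, the restrictions $\pi_p|_\Lambda$ are irreducible. They have different dimensions, so they are pairwise inequivalent. An element $\gamma\neq1$ has at most $p^2$ fixed points for large $p$. Writing $\tr_p$ for the normalised trace, we therefore have
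\begin{equation}\label{eq_char}
\lim_p\tr_p\pi_p(\gamma)=0,\qquad\gamma\neq1.
\end{equation}

Choose an orthonormal basis $(e^p_i)$ of $H_p$ consisting of real functions, with matrix units $e^p_{ij}$. The matrices $\pi_p(\gamma)$ are then real orthogonal. The unit vector $\Omega_p=d_p^{-1/2}\sum_ie^p_i\otimes e^p_i$ is fixed by every $\pi_p(\gamma)\otimes\pi_p(\gamma)$, and
$$((a\otimes b)\Omega_p,\Omega_p)=\tr_p(ab^\top),\qquad a,b\in\cl B(H_p),$$
where $\top$ denotes transposition in this basis.

Put $H=\bigoplus_pH_p$, $\pi=\bigoplus_p\pi_p$ and $\cl N=\prod_p\cl B(H_p)$. Let $\cl J\subseteq\cl N$ be the ideal of sequences tending to zero, and let $z\in C(\bb T)$ be the coordinate function. Define
$$\rho(\gamma)=\pi(\gamma)\otimes z^{\deg\gamma}\in\cl N\otimes C(\bb T),$$
$$\cl A=C^*(\pi(\Gamma),\cl J),\qquad\cl B=C^*(\rho(\Gamma),\cl J\otimes C(\bb T)).$$
These C*-algebras are separable and unital. Let $P$ be the projection of $H\otimes H$ onto the closed span of the vectors $\Omega_p$. For $f\in C(\bb T)$, consider the operator
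$$\nph_f=P\otimes f\quad\text{on } H\otimes H\otimes L^2(\bb T).$$

\begin{lemma}\label{l_mult}
For every $f\in C(\bb T)$ we have $\nph_f\in{\bf M}(\cl A,\cl B)$ and $\|\nph_f\|_{\univ}\leq\|f\|_\infty$. If $\sum_m|\hat f(m)|\leq C$, then $\nph_f$ is a norm limit of finite tensors of $\ph$-norm at most $C$.
\end{lemma}

\begin{proof}
By Schur's lemma, the range of $P$ is the space of $\Lambda$-invariant vectors of $\pi\otimes\pi$. Let $S$ be a finite symmetric generating set of $\Lambda$, and put
$$h=\frac12+\frac1{2|S|}\sum_{s\in S}\pi(s)\otimes\rho(s),\qquad u=\pi(t)\otimes\rho(t).$$
We have $0\leq h\leq1$ and $\rho(s)=\pi(s)\otimes1$ for $s\in S$. By property (T), $h^k\to P\otimes1$ in norm. Also $u^m(P\otimes1)=P\otimes z^m$ for $m\in\bb Z$. Trigonometric polynomials are dense in $C(\bb T)$, so $\nph_f\in\cl A\otimes\cl B$ for every $f$.

Each $u^mh^k$ is a convex combination of tensors $\pi(\gamma)\otimes\rho(\gamma)$, and hence has $\ph$-norm at most one. The tensors $\sum_{|m|\leq k}\hat f(m)u^mh^k$ prove the last assertion.

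For arbitrary $f$, the finite tensors
$$\sum_{p\leq k}\sum_{i,j}\big(d_p^{-1/2}e^p_{ij}\big)\otimes\big(d_p^{-1/2}e^p_{ij}\otimes f\big)\in\cl A\odot\cl B$$
converge strongly to $\nph_f$ as $k\to\infty$. Their $\ph$-norms are at most $\|f\|_\infty$, because $d_p^{-1}\sum_{i,j}e^p_{ij}e^p_{ji}=1_{H_p}$. Theorem \ref{th_known}~(ii) now applies.
\end{proof}

Fix a free ultrafilter $\cl U$ on the odd primes. Regard elements of $\cl N\otimes\cl B$ as functions from $\bb T$ to $\cl N\otimes\cl N$, and define states on $\cl N\otimes\cl B$ by
$$\omega_\zeta(x)=\lim_{\cl U}(x(\zeta)\Omega_p,\Omega_p),\qquad\zeta\in\bb T.$$
Then $\omega_\zeta(\nph_f)=f(\zeta)$. Let $\tau(a)=\lim_{\cl U}\tr_p(a_p)$; this is a tracial state on $\cl N$.

\begin{lemma}\label{l_states}
(i) The restriction of each $\omega_\zeta$ to $\cl A\otimes\cl B$ is pure.

(ii) Let $f\in C(\bb T)$, and let $(w_\nu)$ be a net in $\cl N\odot\cl B$ with $\|w_\nu\|_{\ph}\leq C$. If $\omega_\zeta(w_\nu)\to f(\zeta)$ for every $\zeta\in\bb T$, then $\sum_m|\hat f(m)|\leq C$.
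\end{lemma}

\begin{proof}
(i) The restriction vanishes on the ideals $\cl J\otimes\cl B$ and $\cl A\otimes\cl J\otimes C(\bb T)$. So the range of its GNS representation is generated by a representation of $\Gamma\times\Gamma$. By (\ref{eq_char}),
$$\omega_\zeta(\pi(\gamma)\otimes\rho(\gamma'))=\zeta^{\deg\gamma'}\delta_{\gamma,\gamma'}.$$
This is the coefficient, at the cyclic vector $\delta_1$, of the representation
$$(\gamma,\gamma'):\delta_x\mapsto\zeta^{\deg\gamma'}\delta_{\gamma x\gamma'^{-1}}$$
on $\ell^2(\Gamma)$. The commutant of this representation is the centre of the group von Neumann algebra. It is trivial because the non-trivial conjugacy classes of $\Gamma$ are infinite.

(ii) Define a tracial state on $\cl B$ by $\tau'(b)=\tau(b(1))$. For $a\in\cl N$ and $b\in\cl B$, put $\hat a(\gamma)=\tau(a\pi(\gamma)^*)$ and $\hat b(\gamma)=\tau'(b\rho(\gamma)^*)$. By (\ref{eq_char}) and Bessel's inequality,
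$$\sum_\gamma|\hat a(\gamma)|^2\leq\tau(aa^*),\qquad\sum_\gamma|\hat b(\gamma)|^2\leq\tau'(bb^*).$$
We have
$$\omega_\zeta(a\otimes b)=\sum_\gamma\hat a(\gamma)\hat b(\gamma)\zeta^{\deg\gamma},$$
since both sides are continuous and linear in $b$, agree on $\rho(\Gamma)$, and vanish on $\cl J\otimes C(\bb T)$. For $w=\sum a_i\otimes b_i$ let $F_w(\zeta)=\omega_\zeta(w)$. The Cauchy--Schwarz inequality gives
$$\sum_m|\hat F_w(m)|\leq\sum_{i,\gamma}|\hat a_i(\gamma)\hat b_i(\gamma)|\leq\tau\Big(\sum a_ia_i^*\Big)^{1/2}\tau'\Big(\sum b_ib_i^*\Big)^{1/2}.$$
Thus $\sum_m|\hat F_w(m)|\leq\|w\|_{\ph}$.

It remains to pass to a pointwise limit, as in the Bochner--Eberlein theorem. For integers $L>2R>0$,
$$\sum_{|k|\leq R}\Big|\frac1L\sum_{\zeta^L=1}F_{w_\nu}(\zeta)\zeta^{-k}\Big|=\sum_{|k|\leq R}\Big|\sum_{m\equiv k\ (\mathrm{mod}\ L)}\hat F_{w_\nu}(m)\Big|\leq C.$$
The left side involves only finitely many values of $F_{w_\nu}$, so the same bound holds with $f$ in place of $F_{w_\nu}$. Since $f$ is continuous, letting $L\to\infty$ gives $\sum_{|k|\leq R}|\hat f(k)|\leq C$ for every $R$.
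\end{proof}

\begin{theorem}\label{th_ex}
Let $f\in C(\bb T)$ and $C>0$. The following are equivalent for the universal multiplier $\nph_f\in\cl A\otimes\cl B$:

(i) $\nph_f$ is a norm limit of finite tensors of $\ph$-norm at most $C$;

(ii) $\nph_f$ is a point-weak limit of a net of finite tensors of $\ph$-norm at most $C$;

(iii) $\sum_m|\hat f(m)|\leq C$.

\noindent In particular, there are universal multipliers which are not point-weak limits of any $\ph$-bounded net in $\cl A\odot\cl B$.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Point-weak convergence implies convergence on pure states, so (ii) implies (iii) by Lemma \ref{l_states}. Lemma \ref{l_mult} shows that (iii) implies (i). For the last assertion, take a continuous function whose Fourier series does not converge absolutely.
\end{proof}

\begin{remark}
The estimates in Lemmas \ref{l_mult} and \ref{l_states} remain valid if $\sum a_ia_i^*$ is replaced by $\sum a_i^*a_i$, and likewise for the $b_i$. So we may place $\cl A$ and $\cl B$ in any two of $n$ positions and take $\bb C$ in the others. Hence, for every $n$, ``all but at most one'' cannot be replaced by ``all but at most two'' in Theorem \ref{th_norm}~(ii).
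\end{remark}

For von Neumann algebras, the hypothesis of Theorem \ref{th_lr} is also necessary.

\begin{corollary}
The following are equivalent for a von Neumann algebra $\cl M$:

(i) $\cl M$ is subhomogeneous;

(ii) $\cl M$ is locally reflexive;

(iii) for every C*-algebra $\cl D$, each element of ${\bf M}(\cl M,\cl D)$ is a norm limit of a $\ph$-bounded sequence in $\cl M\odot\cl D$.
\end{corollary}

\begin{proof}
Subhomogeneous algebras are nuclear, so (i) implies (ii). Theorem \ref{th_lr} shows that (ii) implies (iii).

If $\cl M$ is not subhomogeneous, it contains a possibly non-unital copy of $\prod_kM_k$ \cite[Section 2.4]{bo}, and hence of $\cl N$. Then $\nph_f\in{\bf M}(\cl M,\cl B)$ for every $f\in C(\bb T)$. Since $\cl N$ is injective, there is a completely contractive projection $Q:\cl M\to\cl N$. If (iii) held, applying $Q\otimes\id$ would give a $\ph$-bounded sequence in $\cl N\odot\cl B$ converging to $\nph_f$. By Lemma \ref{l_states}~(ii), every continuous function would then have an absolutely convergent Fourier series, which is false.
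\end{proof}

The multipliers $\nph_f$ become approximable if $\cl B$ is enlarged to $\cl N\otimes C(\bb T)$. In three variables there is an obstruction which persists for the full operator algebras.

\begin{proposition}
There is a universal multiplier in $\cl B(\ell^2)\otimes\cl B(\ell^2)\otimes\cl B(\ell^2)$ which is not a norm limit of a $\ph$-bounded sequence of finite tensors.
\end{proposition}

\begin{proof}
We work on $H\otimes\ell^2\otimes H$, and let $P_{13}$ denote $P$ acting on the outer factors. Let $g_1,g_2,\dots$ freely generate a subgroup of $SL_3(\bb Z)$, put $u_r=\pi(g_r)$, and set
$$\nph=\sum_{r\geq1}r^{-1/4}P_{13}(u_r\otimes e_{rr}\otimes1).$$
The summands lie in the minimal tensor product by the proof of Lemma \ref{l_mult}. The series converges in norm because the projections $e_{rr}$ are orthogonal.

The part of $\nph$ with $p,r\leq L$ has the form $a\odot b\odot c$. Here the row $a$ and the column $c$ both list the elements $d_p^{-1/2}e^p_{ij}$ with $p\leq L$, and $b=\sum_{r\leq L}r^{-1/4}e_{rr}\alpha_r$, where $\alpha_r$ is the unitary scalar matrix of right multiplication by $u_r$ on these matrix units. This tensor has $\ph$-norm at most one and converges strongly to $\nph$ as $L\to\infty$. By Theorem \ref{th_known}~(ii), $\nph$ is a universal multiplier.

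Let $\Omega_{p,r}$ be the vector with $\Omega_p$ in the outer factors and $e_r$ in the middle. For $R\geq1$ define a bounded functional by
$$\omega(x)=\sum_{r\leq R}\lim_{\cl U}\big(x(u_r^*\otimes1\otimes1)\Omega_{p,r},\Omega_{p,r}\big).$$
Then $\omega(\nph)=\sum_{r\leq R}r^{-1/4}\geq R^{3/4}$.

Now let $w=a\odot b\odot c$ be any finite tensor. Let $E:\cl B(H)\to\cl N$ be the compression to the diagonal blocks, and let $\beta_r$ be the scalar matrix $((b_{ij}e_r,e_r))_{i,j}$. Then $\|\beta_r\|\leq\|b\|$ and
$$\omega(w)=\sum_{r\leq R}\sum_{i,j}(\beta_r)_{ij}\,\tau\big(E(a_i)u_r^*E(c_j)^\top\big).$$
Let $\lambda$ be the GNS representation of $\tau$. The trace is faithful on $\lambda(\cl N)$, so by (\ref{eq_char}) the operators $\lambda(u_r^*)$ are the canonical generators of a reduced free group C*-algebra. The Haagerup--Pisier inequality \cite[Proposition 1.1]{hp} therefore gives
$$\Big\|\sum_{r\leq R}\beta_r\otimes\lambda(u_r^*)\Big\|\leq2\max\Big\{\Big\|\sum\beta_r^*\beta_r\Big\|^{1/2},\Big\|\sum\beta_r\beta_r^*\Big\|^{1/2}\Big\}\leq2\sqrt R\,\|b\|.$$
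In direct sums of copies of $L^2(\cl N,\tau)$, the vectors $(E(a_i)^*)_i$ and $(E(c_j)^\top)_j$ have norms at most $\|a^{\ttt}\|$ and $\|c^{\ttt}\|$. Hence $|\omega(w)|\leq2\sqrt R\,\|w\|_{\ph}$. If $\nph$ were a norm limit of tensors of $\ph$-norm at most $C$, we would have $R^{3/4}\leq2C\sqrt R$ for every $R$, which is impossible.
\end{proof}

Two questions are left open. We have not been able to decide whether condition (P) can be omitted from Theorem \ref{th_norm} when $n\geq4$, or whether norm approximation holds for two copies of $\cl B(\ell^2)$.

\begin{thebibliography}{99}

\bibitem{bhv} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{bo} N. P. Brown and N. Ozawa, \emph{C*-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics 88, Amer. Math. Soc., 2008.

\bibitem{Gro} A. Grothendieck, R\'esum\'e de la th\'eorie m\'etrique des produits tensoriels topologiques, \emph{Bol. Soc. Mat. S\~ao Paulo} 8 (1953), 1--79.

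\bibitem{hm} U. Haagerup and M. Musat, The Effros--Ruan conjecture for bilinear forms on C*-algebras, \emph{Invent. Math.} 174 (2008), 139--163.

\bibitem{hp} U. Haagerup and G. Pisier, Bounded linear operators between C*-algebras, \emph{Duke Math. J.} 71 (1993), 889--925.

\bibitem{jltt} K. Juschenko, R. H. Levene, I. G. Todorov and L. Turowska, Compactness properties of operator multipliers, \emph{J. Funct. Anal.} 256 (2009), 3772--3805; arXiv:0809.2158.

\bibitem{jtt} K. Juschenko, I. G. Todorov and L. Turowska, Multidimensional operator multipliers, \emph{Trans. Amer. Math. Soc.} 361 (2009), 4683--4720; arXiv:math/0701645.

\bibitem{ks} E. Kissin and V. S. Shulman, Operator multipliers, \emph{Pacific J. Math.} 227 (2006), 109--141.

\bibitem{oz} N. Ozawa, An application of expanders to $\bb B(\ell_2)\otimes\bb B(\ell_2)$, \emph{J. Funct. Anal.} 198 (2003), 499--510.

\bibitem{ps} G. Pisier and D. Shlyakhtenko, Grothendieck's theorem for operator spaces, \emph{Invent. Math.} 150 (2002), 185--217.

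\bibitem{stt} N. M. Steen, I. G. Todorov and L. Turowska, Local operator multipliers and positivity, \emph{J. Funct. Anal.} 267 (2014), 80--111.

\bibitem{tak} M. Takesaki, \emph{Theory of operator algebras I, II}, Springer, 1979 and 2003.

\bibitem{var} N. Th. Varopoulos, On a problem of A. Beurling, \emph{J. Funct. Anal.} 2 (1968), 24--30.

\bibitem{was} S. Wassermann, C*-algebras associated with groups with Kazhdan's property T, \emph{Ann. of Math.} 134 (1991), 423--431.

\bibitem{zd} Y. Zhao and Z. Dong, A locally reflexive and nonexact reduced group C*-algebra, preprint, 2026, arXiv:2612.04945.

\end{thebibliography}

\end{document}
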